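\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\Cnd}{\operatorname{Cnd}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\DM}{\operatorname{\mathbf{DM}}_{\mathrm{gm}}}
\newcommand{\Griff}{\operatorname{Griff}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\alg}{{\operatorname{alg}}}
\newcommand{\rig}{{\operatorname{rig}}}
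\newcommand{\inj}{\hookrightarrow}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Corr}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rk}[lemma]{Remark}
\newtheorem*{Qn}{Question}
\begin{document}
\title[Hyperplane sections and Griffiths groups]{Hyperplane sections and Griffiths groups in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth hyperplane section of a surface $S$ with $b^2>\rho$. We study Kahn's modification of the graph of $C\inj S$ in the Griffiths group of $C\times S$. Over a finitely generated field of any characteristic, we show that it is nonzero for the generic member of a Lefschetz pencil and for all but finitely many members of bounded degree, with no further hypothesis on $S$. In characteristic $0$, the exceptions of bounded degree are not Zariski dense in the complete linear system. Exceptions do occur, but a very general pencil of hypersurface sections of high enough degree has none.
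\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The graph of a hyperplane section}
Let $S$ be a smooth, projective, geometrically connected surface over a field $k$, with second Betti number $b^2$ and geometric Picard number $\rho$. Let $\psi:C\inj S$ be a smooth hyperplane section. By applying Chow--K\"unneth projectors to the graph of $\psi$, Kahn \cite[\S 8]{K} obtains a class
\[\psi_\#\in \sM_\alg(h_1(C),t_2(S))\simeq \Griff(C\times S)\otimes\Q .\]
We write $\Cnd(C)$ for the condition that $\psi_\#$ is nonzero over the algebraic closure, for every choice of the projectors. When $b^2>\rho$ and $C$ moves in a Lefschetz pencil, the following is known.

\begin{itemize}
\item Green, Griffiths and Paranjape \cite{GGP} prove nonvanishing modulo \emph{rational} equivalence, for the generic member and outside a thin set of rational members.
\item In characteristic $0$, Kahn proves $\Cnd$ for the generic member and for uncountably many complex members \cite[Th. 2]{K}.
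\item If $k$ is finitely generated over $\Q$ and $S$ is of motivated abelian type, he proves $\Cnd$ for all but finitely many members of bounded degree \cite[Th. 3 and \S 12.6]{K}.
\end{itemize}

Kahn leaves positive characteristic as an open problem \cite[\S 1.3]{K}, and asks whether $\Cnd$ can ever fail \cite[\S 1.2]{K}.

There are parallel results for other cycles. Gao and Zhang \cite{GZ} prove a Northcott property for Ceresa cycles on a dense open subset of moduli; it concerns rational equivalence. Modulo algebraic equivalence, Shnidman and Sweeting \cite{SS} prove nonvanishing of modified diagonals for a positive proportion of plane curves, and for a set of density one in a pencil of quartics. On a K3 surface, the curves for which $\psi_\#$ is rationally trivial are the constant cycle curves of Huybrechts \cite{Hu}.

In this paper we remove the hypotheses on the characteristic and on the motive of $S$, pass from pencils to complete linear systems, and answer Kahn's question.

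\subsection{Main results}
We assume throughout that $b^2>\rho$. In characteristic $0$ this means $p_g>0$. The assumption is necessary if Bloch's conjecture holds \cite[Cor. 2]{K}.

\begin{Thm}\label{T1}
Let $k$ be any field, let $(C_u)_{u\in\P^1}$ be a Lefschetz pencil of hyperplane sections of $S$, and let $U\subset\P^1$ parametrise its smooth members.
\begin{enumerate}
\item[(i)] $\Cnd$ holds at the generic point of $U$. It fails for at most countably many $u\in U(\bar k)$.
\item[(ii)] If $k$ is finitely generated over its prime field, then for every $d\ge1$ there are only finitely many $u\in U(\bar k)$ with $[k(u):k]\le d$ such that $\Cnd(C_u)$ fails.
\end{enumerate}
\end{Thm}

The Tate conjecture for $S$ is not assumed. In characteristic $0$ we can also treat linear systems of any dimension. Write $k^{(d)}$ for the compositum of all extensions of $k$ of degree $\le d$.

\begin{Thm}\label{T2}
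Suppose $k$ finitely generated over $\Q$. Let $L$ be very ample on $S$, and let $P\subseteq|L|$ be a linear subsystem containing a Lefschetz pencil, for example $P=|L|$. For every $d\ge1$, the smooth curves $C\in P(k^{(d)})$ such that $\Cnd(C)$ fails are not Zariski dense in $P$.
\end{Thm}

The next result bounds the dimension of a family of exceptions, in any characteristic.

\begin{Thm}\label{T3}
Suppose $k$ uncountable and algebraically closed. Let $H$ and $L$ be very ample on $S$, and assume that $|H|$ contains a Lefschetz pencil. The smooth curves $C\in|L|$ such that $\Cnd(C)$ fails lie in a countable union of closed subvarieties of codimension $\ge h^0(S,L-H)$.
\end{Thm}

The assumption on $H$ is automatic in characteristic $0$, and always holds after doubling $H$ \cite[XVII]{SGA7}. For $L=mH$ these subvarieties have dimension $O(m)$, while $\dim|L|$ grows like $m^2$. A very general line avoids all of them as soon as $m\ge2$, whence:

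\begin{Corr}\label{C1}
If $m\ge2$, then $\Cnd$ holds for \emph{every} smooth member of a very general pencil in $|mH|$.
\end{Corr}

Finally, we answer Kahn's question and show that Theorem \ref{T1} is sharp in three respects.

\begin{Thm}\label{T4}
\begin{enumerate}
\item[(i)] The Fermat surface of degree $n\ge4$ over $\Q$ carries a Lefschetz pencil with a point $u\in U(\Q)$ such that $\Cnd(C_u)$ fails.
\item[(ii)] It also carries a pencil of plane sections whose generic member is smooth and does not satisfy $\Cnd$.
\item[(iii)] In every positive characteristic, Theorem \ref{T1} (ii) becomes false without the bound on the degree.
\end{enumerate}
\end{Thm}

We do not settle the following.

\begin{Qn}
Does Theorem \ref{T2} hold for $P=|L|$ with $\bar k$ in place of $k^{(d)}$? In characteristic $p$, can the bound on the degree be dropped in Theorem \ref{T1} (ii) when the pencil cannot be defined over $\bar\F_p$?
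\end{Qn}

\subsection{Comments on the proofs}
As in \cite{GGP} and \cite[\S 9]{K}, the Abel--Jacobi invariant of $\psi_\#$ is an extension $E$ of the transcendental cohomology $T$ of $S$ by the vanishing cohomology $V$ of $C$. If $\Cnd(C)$ fails, $E$ splits modulo a subspace $W\subset\Hom(T,V)$ which comes from an abelian variety.

Kahn controls $W$ by Hodge theory. We use a nodal member of the pencil instead. The part of $T$ which $W$ links to the vanishing cycle consists of Tate classes. These come from a product of two curves, where the Tate conjecture is known. This gives Theorem \ref{T1} (i).

In characteristic $0$, Theorem \ref{T1} (ii) follows quickly from the theorem of Cadoret and Tamagawa already used in \cite{K}. The positive characteristic version of that theorem in \cite{Am} concerns only rational points, and we do not use it. We show that the Lefschetz thimbles at the nodal reductions of an exceptional member lie on a Galois-stable determinantal variety. Such a member then lifts to a fixed cover of $U$ on which it avoids many cusps, and Runge's method applies. For that method see Bombieri \cite{Bo}, and for its use on covers see Levin \cite{Le} and Bilu--Parent \cite{BP}.

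Theorem \ref{T2} is a Chabauty--Coleman argument with $p$-adic integrals of $2$-forms, in the spirit of Besser \cite{Be}. Combining $p$-adic periods with an Ax--Schanuel theorem is an idea of Lawrence--Venkatesh \cite{LV}, and our use of it is close to Dogra's \cite{Do}. The point here is that only $S$ needs to have good reduction: our analytic equations extend across the discriminant, so no integrality condition on $C$ is required.

\subsection{Contents of this paper}
Sections \ref{s2} and \ref{s3} describe $E$ and its monodromy. Theorem \ref{T1} is proved in \S\S \ref{s4}--\ref{s6}. Theorems \ref{T2}, \ref{T3} and \ref{T4} are proved in \S\S \ref{s7}, \ref{s8} and \ref{s9}.

\subsection{Notation}
Chow groups and motives have rational coefficients, and motives are covariant. We write $\sM$ for Chow motives, $\sM_\alg$ for motives modulo algebraic equivalence, and $\DM$ for Voevodsky's triangulated category. For $t_2(S)$, see \cite[\S 3]{K}.

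The letter $l$ is a prime invertible in $k$, and $G_K$ is the absolute Galois group of a field $K$. Except in \S\ref{s7}, cohomology is geometric $l$-adic cohomology. We let $T\subset H^2(S)(1)$ be the orthogonal complement of $\NS(S_{\bar k})$, and put $\theta=\dim T>0$.

\part{Proof of Theorem \ref{T1}}

\section{Exceptional curves}\label{s2}

\subsection{A condition without projectors}
Let $\psi:C\inj S$ be a smooth ample curve.

\begin{defn}
The curve $C$ is \emph{exceptional} if, over the algebraic closure, there is $\Gamma\in CH^2(S\times S)$ which acts as the identity on $T$ for every $l$, and whose restriction $\Gamma\circ\psi$ to $C\times S$ is algebraically trivial.
\end{defn}

\begin{lemma}\label{l2.1}
a) If $\Cnd(C)$ fails, then $C$ is exceptional.\\
b) Being exceptional is invariant under extension of the algebraically closed base field.\\
c) In the definition, it suffices that $\Gamma$ be algebraically trivial on $C'\times S$ for a dense open subset $C'\subset C$.
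\end{lemma}

\begin{proof}
a) Let $\Gamma$ be the projector defining $t_2(S)$. In $\sM_\alg$, the morphism $\Gamma\psi$ vanishes on $h_0(C)$ and $h_2(C)$ by \cite[(2.4), (3.3)]{K}, and it equals $\psi_\#$ on $h_1(C)$.

b) Spread out $\Gamma$ and the algebraic equivalence, and specialise.

c) By localisation \cite[Ex. 10.3.4]{Fu}, $\Gamma\psi$ is algebraically equivalent to $c\times D$ for a point $c\in C$ and a $\Q$-divisor $D$ on $S$. Replace $\Gamma$ by $\Gamma-(C^2)^{-1}\,C\times D$, which has the same action on $T$.
\end{proof}

We shall prove Theorems \ref{T1}, \ref{T2} and \ref{T3} with ``$C$ is exceptional'' in place of ``$\Cnd(C)$ fails''.

\subsection{The extension}
Put $V=H^1(C)(1)/H^1(S)(1)$, and let $E$ be the inverse image of $T$ in $H^2(S,C)(1)=H^2_c(S-C)(1)$. We have an exact sequence
\begin{equation}\label{eqE}
0\to V\to E\to T\to 0.
\end{equation}
If $D$ is a smooth projective curve, a class $Z\in CH^2(D\times C\times S)$ induces a map $\gamma_Z:T\to H^1(D)\otimes V$. The next statement is a form of \cite[Prop. 9.1]{K}.

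\begin{prop}\label{p2.1}
Suppose $C$ exceptional. Over a finite extension of a field of definition, there are $D$ and $Z$ as above, an extension $\tilde H$ of $H^1(D)$ by $\un$, and a commutative diagram of Galois modules
\[\begin{CD}
0@>>> V@>>> E@>>> T@>>>0\\
@. @| @VV{\tilde\gamma}V @VV{\gamma_Z}V\\
0@>>> V@>>> \tilde H\otimes V@>>> H^1(D)\otimes V@>>>0.
\end{CD}\]
It is obtained from morphisms of $\DM$ by taking cohomology. In characteristic $0$, the same morphisms give such a diagram in de Rham cohomology.
\end{prop}

\begin{proof}
We omit Tate twists. Let $\pi:h(S)\to t_2(S)$ be the projection. Let $\iota:M\to h(C)$ be the inclusion of the summand $M=\ker(h_1(C)\to h_1(S))$. The only cohomology of $t_2(S)$ is $T$ in degree $2$, and that of $M$ is $V$ in degree $1$. Put $\epsilon=\pi\Gamma\psi\iota$. Completing commutative squares to morphisms of triangles gives
\[\Cone(\psi)\to\Cone(\pi\Gamma\psi)\leftarrow\Cone(\epsilon).\]
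The group $H^2$ of the middle term is an extension of $T$ by $H^1(C)$. Since $\Gamma$ is the identity on $T$, the left arrow identifies its quotient by $H^1(S)$ with $E$. The right arrow identifies the same quotient with $H^2(\Cone(\epsilon))$.

As $\Gamma\psi$ is algebraically trivial, it is the difference of the fibres of some $Z$ at two points $a,b$ of a connected curve $D$ \cite[Ex. 10.3.2]{Fu}. Let $\beta=[a]-[b]:\un\to h_1(D)$. Then $\epsilon$ factors as
\[M\xrightarrow{\beta\otimes1}h_1(D)\otimes M\xrightarrow{\pi Z}t_2(S).\]
This gives a morphism $\Cone(\beta)\otimes M\to\Cone(\epsilon)$. Put $\tilde H=H^1(\Cone(\beta))$ and apply $H^2$.
\end{proof}

\subsection{The algebraic part}
Suppose $S$ and $C$ defined over a finitely generated field $K$. Let $W\subset\Hom(T,V)$ be spanned by the maps $(\lambda\otimes1)\gamma_Z$, for all $D,Z$ over $\bar K$ and all $\lambda\in H^1(D)^\vee$. It is stable under $G_K$. Finitely many pairs $(D,Z)$ suffice. So, over a finite extension of $K$, the module $W$ is a quotient of the rational Tate module of an abelian variety $J$.

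The linear sections of $E\to T$ form a torsor under $\Hom(T,V)$.

\begin{cor}\label{c2.1}
If $C$ is exceptional, there is a section $s_0$ such that the coset $s_0+W$ is stable under $G_K$.
\end{cor}

\begin{proof}
A linear retraction $\tilde H\to\un$ gives, through $\tilde\gamma$, a retraction $E\to V$ and hence a section. These sections lie in one coset of $W$, which is therefore stable under an open subgroup of $G_K$. There is only one such coset, because $\Hom(T,V)/W$ is pure of weight $-1$. So it is stable under $G_K$.
\end{proof}

We shall use the theorems of Tate, Zarhin, Mori and Faltings \cite{Za,FW}: over a finitely generated field, rational Tate modules of abelian varieties are semisimple, and the equivariant maps between them are spanned by homomorphisms.

\begin{lemma}\label{l2.2}
Let $T_W\subset T^\vee$ be spanned by the $x\circ w$, for $x\in V^\vee$ and $w\in W$. Then $T_W$ is semisimple, and no open subgroup of $G_K$ fixes a nonzero vector of $T_W$.
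\end{lemma}

\begin{proof}
By Poincar\'e duality, $T_W$ is a finite sum of images of maps
\[H^1(D)^\vee\otimes V^\vee\subset H^2(D\times C)(1)\xrightarrow{Z_*}H^2(S)(1)\to T^\vee .\]
Their sources are semisimple. So $T_W$ is semisimple, and its fixed vectors lift to fixed vectors. The latter are combinations of divisor classes on the surfaces $D\times C$. Now $Z_*$ takes divisor classes to divisor classes, and these vanish in $T^\vee$.
\end{proof}

\section{Lefschetz pencils}\label{s3}

Let $f:\tilde S\to\P^1$ be our pencil and $\Sigma=\P^1-U$. Then \eqref{eqE} is a sequence of lisse sheaves on $U$. Let $\Pi\subset\GL(E)$ be the geometric monodromy group.

Call $l$ \emph{large} if $l\ge5$, the $\Z_l$-cohomology of $S$ is torsion-free, and two forms are unimodular over $\Z_l$: the intersection form on $\NS(S_{\bar k})$, and the restriction to $H^1(S)$ of the cup product of $C_u$. The second form is given by an isogeny from the Picard variety to the Albanese variety. So all but finitely many $l$ are large.

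For such $l$, integral cohomology gives an exact sequence of lattices $0\to V^\circ\to E^\circ\to T^\circ\to0$. We may identify $V^\circ$ with the orthogonal complement of $H^1(S)$ in $H^1(C_u)$, so it has a unimodular symplectic form. Put
\[\Omega=\{\xi\in\Hom(E^\circ,\Z_l)\mid \xi(V^\circ)=\Z_l\}.\]
The following is an integral refinement of the nonsplitting of \eqref{eqE} proved in \cite{GGP} and \cite[\S 11]{K}.

\begin{prop}\label{p3.1}
Let $l$ be large.\\
a) We have $V\ne0$. An inertia group at a point of $\Sigma$ acts on $E$ by
\begin{equation}\label{eqPL}
\sigma e=e+\chi(\sigma)\Delta(e)\delta .
\end{equation}
Here $\chi$ is a nonzero homomorphism to $\Z_l$, $\delta\in V^\circ$ is the vanishing cycle, and $\Delta\in\Omega$ restricts to $\langle\,\cdot\,,\delta\rangle$ on $V$.\\
b) The group $\Pi$ is the full group $\Sp(V^\circ)\ltimes\Hom(T^\circ,V^\circ)$ of automorphisms which are symplectic on $V^\circ$ and trivial on $T^\circ$. In particular it is transitive on $\Omega$.
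\end{prop}

\begin{proof}
We may assume $k=\bar k$ and ignore twists. We use the Picard--Lefschetz formula and the conjugacy of vanishing cycles up to sign \cite[\S\S 4, 5]{De}. Since the fibres have odd dimension, these hold in every characteristic.

Let $q:Y=(S\times\P^1)-\tilde S\to\P^1$. With coefficients $\Lambda=\Z_l$ or $\F_l$, we have an exact sequence of sheaves on $\P^1$
\[H^1(S)\to R^1f_*\Lambda\to R^2q_!\Lambda\to H^2(S)\to R^2f_*\Lambda .\]
The last map kills $T^\circ\otimes\Lambda$. So the inverse image $\mathcal E\subset R^2q_!\Lambda$ of $T^\circ\otimes\Lambda$ is an extension of $T^\circ\otimes\Lambda$ by $\mathcal V=R^1f_*\Lambda/H^1(S)$ on the whole of $\P^1$. At a point of $\Sigma$, the stalk of $\mathcal V$ is $\delta^\perp$, the module of inertia invariants in $V^\circ\otimes\Lambda$. Hence the stalk of $\mathcal E$ is the module of inertia invariants in $E^\circ\otimes\Lambda$, and it maps onto $T^\circ\otimes\Lambda$. This gives \eqref{eqPL}, where $\Delta$ is the extension of $\langle\,\cdot\,,\delta\rangle$ which vanishes on that stalk. It also gives $(E^\circ/l)^\Pi=H^0(\P^1,\mathcal E)$ for $\Lambda=\F_l$.

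The fibres of $q$ are smooth affine surfaces, so $R^iq_!\Lambda=0$ for $i<2$. Thus $H^0(\P^1,R^2q_!\Lambda)=H^2_c(Y)$. But $Y$ is an affine line bundle over the complement $S'$ of the base points in $S$. So $H^2_c(Y)=H^0_c(S')=0$, and
\begin{equation}\label{eqinv}
(E^\circ/l)^\Pi=0.
\end{equation}

As $T\neq0$, this forces $V\ne0$. The inertia groups generate $\Pi$ topologically, so \eqref{eqinv} also shows that the vanishing cycles span $V^\circ/l$. Being conjugate up to sign, they are all primitive. This proves a).

A nonzero $\Pi$-stable subspace of $V^\circ/l$ is not orthogonal to every vanishing cycle. It therefore contains one, and hence all of them. So the image of $\Pi$ in $\Sp(V^\circ/l)$ is irreducible and generated by transvections. Such a subgroup is the whole symplectic group \cite{Mc}. Since $l\ge5$, it follows that $\Pi\to\Sp(V^\circ)$ is onto \cite[no. 137]{Se}.

Its kernel is a closed subgroup of $\Hom(T^\circ,V^\circ)$ stable under $\Sp(V^\circ)$. It is therefore $T'\otimes V^\circ$ for a submodule $T'\subset(T^\circ)^\vee$. If $T'$ is proper, it kills some nonzero $\tau\in T^\circ/l$. Then $\Pi$ acts through $\Sp(V^\circ)$ on the affine space of lifts of $\tau$ to $E^\circ/l$. The central element $-1$ has a unique fixed point there, which must be fixed by $\Pi$. This contradicts \eqref{eqinv}.
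\end{proof}

\section{The generic member}\label{s4}

\begin{lemma}\label{l4.1}
Let $u\in U(K)$, with $K$ finitely generated. Let $v$ be a discrete valuation of $K$ of residue characteristic $\neq l$, whose inertia group acts on $E$ by a formula \eqref{eqPL} with $\chi\neq0$. Put $T_v=\Delta\circ W\subset T^\vee$.\\
a) An open subgroup of the decomposition group at $v$ acts trivially on $T_v$.\\
b) If a coset of sections $s_0+W$ is $G_K$-stable, then $\Delta\circ s_0\in T_v$.
\end{lemma}

\begin{proof}
Let $\sigma$ be an inertia element with $\chi(\sigma)\neq0$. It acts trivially on $T$, so
\begin{equation}\label{eq4.1}
(\sigma-1)s=\chi(\sigma)\,(\Delta\circ s)\otimes\delta\qquad\text{for } s\in\Hom(T,E).
\end{equation}

a) We get $(\sigma-1)W=T_v\otimes\delta$ and $(\sigma-1)V=\Q_l\delta$. Extend $K$ so that $W$ and $V$ are quotients of Tate modules of abelian varieties with split semistable reduction, and replace $\sigma$ by a power. On such a Tate module, the image of $\sigma-1$ lies in the toric part, where the decomposition group acts by the cyclotomic character \cite[IX]{SGA7}. So this group acts by the same character on $T_v\otimes\delta$ and on $\delta$.

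b) Put $\lambda=\Delta\circ s_0$. By \eqref{eq4.1}, $\lambda\otimes\delta\in W$. Let $V'$ be the span of $G_K\delta$, and $V''$ a $G_K$-stable complement in $V$. Then $(\sigma-1)V''\subset V''\cap V'=0$, so $V''\subset\delta^\perp$. Hence $\langle g\delta,\delta\rangle\ne0$ for some $g\in G_K$.

The element $g\sigma g^{-1}$ is trivial on $T$, and it is a transvection along $g\delta$ on $V$. Applying $g\sigma g^{-1}-1$ to $\lambda\otimes\delta$, we find $\lambda\otimes g\delta\in W$. Composing with $\Delta$ gives $\lambda\in T_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} (i)]
The pencil is defined over a finitely generated subfield $k_0\subset\bar k$ over which some point of $\Sigma$ is rational. Let $K=k_0(\P^1)$, let $v$ be the valuation at that point, and take $l$ large.

The space $W$ of the generic member is stable under $\Pi$. By Proposition \ref{p3.1} we get $W=T_W\otimes V$, hence $T_v=T_W$. The group $G_K$ acts on $T$ through $G_{k_0}$, and the decomposition group at $v$ maps onto $G_{k_0}$. So Lemma \ref{l4.1} a) shows that an open subgroup of $G_K$ fixes $T_W$. By Lemma \ref{l2.2}, $W=0$.

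If the generic member were exceptional, Corollary \ref{c2.1} would now give a $\Pi$-invariant section of \eqref{eqE}. This contradicts Proposition \ref{p3.1}. By Lemma \ref{l2.1} b), $C_u$ can therefore be exceptional only when $u$ is algebraic over $k_0$.
\end{proof}

\begin{rk}
The equality $W=0$ is the vanishing of $N^1H^3_l(\psi_\eta)$ in the notation of \cite{K}. In positive characteristic, it answers the question of \cite[Rem. 11.4]{K}.
\end{rk}

\section{Specialisation in characteristic $0$}\label{s5}

We prove Theorem \ref{T1} (ii) for $k$ finitely generated over $\Q$. By Proposition \ref{p3.1}, the Lie algebra of $\Pi$ is perfect. Under this hypothesis, \cite[Th. 1.1]{CT} says that the image of $G_{k(u)}$ in $\GL(E)$ is open in that of $\pi_1(U)$ for all but finitely many $u$ of degree $\le d$.

For such $u$, this image contains an open subgroup of $\Hom(T^\circ,V^\circ)$, which acts on sections by translation. If $C_u$ is exceptional, Corollary \ref{c2.1} therefore gives $W=\Hom(T,V)$.

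Embed $\bar k$ in $\C$. The maps $H^1(D)^\vee\to\Hom(T,V)$ which span $W$ are induced by cycles. So they are also jointly surjective in Betti cohomology, where they are morphisms of Hodge structures. Their sources have types $(-1,0)$ and $(0,-1)$. The target has a nonzero component of type $(-2,1)$, because $p_g>0$ and $V\ne0$. This is a contradiction.\qed

\section{Specialisation in characteristic $p$}\label{s6}

Let $k$ be finitely generated of characteristic $p$, and fix $d$. We may assume $k$ infinite, and we may replace it by a finite extension. Thus we assume that $\NS(S_{\bar k})$ and the points of $\Sigma$ are defined over $k$. The monodromy is tame and nontrivial, so $\Sigma$ has at least two points. We assume that $0,\infty\in\Sigma$.

\subsection{Models}
Let $\bar B$ be a normal projective variety over a finite field, with function field $k$. Choose a smooth affine dense open subset $B\subset\bar B$ such that:
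\begin{itemize}
\item $S$ extends to a smooth projective $B$-scheme;
\item the points of $\Sigma$ extend to disjoint sections of $\P^1_B$, and the pencil extends to a family of smooth curves over their complement $\sU$;
\item the Newton polygon of $H^2(S_b)$ is the same at all closed points $b\in B$ (this holds on a dense open subset by semicontinuity \cite{Cr}).
\end{itemize}
Then $T$ is lisse on $B$ and $E$ is lisse on $\sU$. The characteristic polynomials of Frobenius on $T$ and $V$ are rational and independent of $l$, of weights $0$ and $-1$ \cite{De}.

Call $b$ \emph{supersingular} if all Frobenius eigenvalues on $T$ are roots of unity. By Kronecker's theorem, this means that they all have $p$-adic valuation $0$. So either every closed point of $B$ is supersingular, or none is.

\begin{lemma}\label{l6.1}
If $W\ne0$ for some $u\in U(\bar k)$, then no point of $B$ is supersingular.
\end{lemma}

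\begin{proof}
Otherwise the Frobenius elements have only finitely many characteristic polynomials on $T$. By Chebotarev's theorem and continuity, an open subgroup of $G_k$ then acts unipotently on $T$. Lemma \ref{l2.2} gives $T_W=0$, hence $W=0$.
\end{proof}

Fix a closed point $b\in B$ at which the number of Frobenius eigenvalues on $T$, counted without multiplicity and modulo roots of unity, is maximal. Choose a large prime $l>\theta$ such that:
\begin{enumerate}
\item[(L1)] the Frobenius eigenvalues on $T$ at $b$ lie in $\Q_l$;
\item[(L2)] at every point of $\sU_b$ with values in an extension of $k(b)$ of degree $\le d$, the characteristic polynomials of Frobenius on $T$ and $V$ are coprime modulo $l$.
\end{enumerate}
This is possible. Indeed (L1) holds for infinitely many $l$, while (L2) involves finitely many pairs of coprime rational polynomials. The next lemma is a variant of Serre's argument on Frobenius tori \cite[no. 133]{Se}.

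\begin{lemma}\label{l6.2}
Let $G_T$ be the neutral component of the Zariski closure of the image of $G_k$ in $\GL(T)$. Then $G_T$ has a maximal torus which is split over $\Q_l$.
\end{lemma}

\begin{proof}
Let $e$ be the number of distinct weights of a maximal torus on $T$. In the Galois image, the elements $\equiv1\pmod l$ with at least $e$ distinct eigenvalues form a nonempty open set. It contains a Frobenius element, whose eigenvalues remain distinct modulo roots of unity. So every power of the Frobenius at $b$ has at least $e$ distinct eigenvalues.

The semisimple part of some such power lies in a maximal torus of $G_T$ defined over $\Q_l$. Its eigenspaces must be the weight spaces of that torus. They are defined over $\Q_l$ by (L1), so the torus is split.
\end{proof}

We also need the local structure along $\Sigma$. Let $R$ be the strict henselisation of $\P^1_B$ at a point of one of the sections, with local equation $t=0$. By Proposition \ref{p3.1} a), $E$ is tamely ramified along this section. Abhyankar's lemma \cite[XIII, \S 5]{SGA1} then shows that $\pi_1(R[1/t])$ acts on $E$ through its tame quotient, by formula \eqref{eqPL}. In particular $\Delta$ is a section of $E^\vee$ over $R[1/t]$, canonical up to $\Z_l^\times$.

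\subsection{A determinantal variety}
Let $u\in U(\bar k)$ have degree $\le d$, with $C_u$ exceptional, and put $K=k(u)$. With $s_0$ as in Corollary \ref{c2.1}, put
\[\tilde W=\Q_ls_0+W\subset\Hom(T,E).\]
This space is $G_K$-stable. Let $r$ be the maximum of $\dim(\xi\circ\tilde W)$ for $\xi\in E^\vee$, so that $1\le r\le\theta$. Define
\[\Xi=\{\xi\in E^\vee\mid\dim(\xi\circ\tilde W)<r\}.\]
We have the implication
\begin{equation}\label{eqXi}
\xi\circ s_0\in\xi\circ W\ \text{ and }\ \xi\circ W\ne T^\vee\quad\Longrightarrow\quad\xi\in\Xi .
\end{equation}
Indeed, adding to $\xi$ an element of $T^\vee\subset E^\vee$ outside $\xi\circ W$ increases $\dim(\xi\circ\tilde W)$ by one.

A \emph{place} of $K$ will mean a discrete valuation above a point of codimension $1$ of $\bar B$. It is \emph{good} if this point is in $B$, and \emph{bad} otherwise. A good place $v$ is \emph{nodal} if $u$ reduces to a point of $\Sigma$.

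At a nodal place, the strict henselisation of $\mathcal O_v$ receives a local homomorphism from a ring $R$ as above. So inertia at $v$ acts by \eqref{eqPL}, with $\chi$ multiplied by $v(t(u))\neq0$. We write $\Delta_v\in\Omega$ for the corresponding linear form.

\begin{lemma}\label{l6.3}
For every nodal place $v$, we have $\Delta_v\in\Xi$.
\end{lemma}

\begin{proof}
By Lemma \ref{l4.1} b) and \eqref{eqXi}, it suffices to show that $T_v\ne T^\vee$. Suppose $T_v=T^\vee$. Then $W\ne0$. By Lemma \ref{l4.1} a), $T$ has finite monodromy on the normal locus of the divisor of $B$ below $v$. The closed points of this locus are supersingular, contrary to Lemma \ref{l6.1}.
\end{proof}

\begin{prop}\label{p6.1}
For all but finitely many $u$ as above, $\Xi\cap\Omega\ne\emptyset$.
\end{prop}

\begin{proof}
Let $A_u$ be the quotient of the Jacobian of $C_u$ by the image of the Picard variety of $S$. Its rational Tate module is $V$. The generic $A_u$ has semistable reduction at $0$ with a nontrivial torus, so its $p$-rank is positive. Discarding finitely many $u$, we assume that $A_u$ has positive $p$-rank.

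By Lemma \ref{l6.3}, we may also assume that there is no nodal place. Then $u$ extends to a morphism $B_u\to\sU$, where $B_u$ is the normalisation of $B$ in $K$.

\emph{Step 1: we may take $s_0(T^\circ)\subset E^\circ$.} Let $F\in G_K$ be a Frobenius element at a point of $B_u$ above $b$. The residue field of this point has degree $\le d$ over $k(b)$. By (L2), there is a unique $F$-equivariant section of \eqref{eqE}, and it is integral. Since $F-1$ is invertible on $W$, the element $F$ has a fixed point in $s_0+W$. So this section lies in $s_0+W$.

\emph{Step 2: there is a nonzero $x\in V^\vee$ with $x\circ W\ne T^\vee$.} This is clear if $T_W\ne T^\vee$. Assume $T_W=T^\vee$. Then $T$ is semisimple and no point of $B$ is supersingular, by Lemmas \ref{l2.2} and \ref{l6.1}.

Let $G$ be the neutral component of the Zariski closure of $G_K$ in $\GL(V)\times\GL(T)$. It is reductive. Write it as an almost direct product $G_1G_2$ of commuting connected subgroups, where $G_2$ is the neutral component of the kernel of $G\to G_T$. Then $G_1\to G_T$ is an isogeny, so $G_1$ is split by Lemma \ref{l6.2}.

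Choose a closed point of $B_u$ at which $A_u$ has positive $p$-rank, and above which the abelian variety $J$ attached to $W$ has good reduction. Let $F'\in G$ be the semisimple part of a suitable power of the arithmetic Frobenius there. Fix a $p$-adic valuation on $\bar\Q\subset\bar\Q_l$, normalised so that this power acts on $\Q_l(1)$ by a scalar of valuation $1$. The valuations of the eigenvalues of $F'$ define a rational cocharacter $\nu$ of $G$ over $\bar\Q_l$. Its weights on $W$ lie in $[0,1]$. Its largest weight on $V$ is $1$. Its largest weight $c$ on $T^\vee$ is positive, since $T$ is self-dual and the point is not supersingular.

Write $\nu=\nu_1+\nu_2$ according to $G=G_1G_2$. As $G_1$ is split, we may conjugate $\nu$ under $G_1(\bar\Q_l)$ so that $\nu_1$ is defined over $\Q_l$. Choose a direct summand of $V$, irreducible under $G$ over $\Q_l$, in which $\nu$ has the weight $1$. As $G_1$ is split, this summand is $V_1\otimes V_2$, with $V_i$ an irreducible representation of $G_i$ over $\Q_l$. Let $a_i$ be the largest weight of $\nu_i$ on $V_i$, so that $a_1+a_2=1$. Denoting weight spaces for $\nu_1$ by brackets, consider the projection
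\[W\subset T^\vee\otimes V\longrightarrow T^\vee[c]\otimes V_1[a_1]\otimes V_2 .\]
It is defined over $\Q_l$ and commutes with $\nu_1$ and $G_2$. If it were nonzero, its image would contain a copy of $V_2$. Then $\nu$ would have the weight $c+a_1+a_2>1$ on $W$, which is impossible. So the projection is zero, and any nonzero $x$ which factors through $V_1[a_1]\otimes V_2$ will do.

\emph{Step 3.} Scale $x$ so that $x(V^\circ)=\Z_l$. Define $\xi$ by $\xi|_V=x$ and $\xi\circ s_0=0$. Then $\xi\in\Omega$ by Step 1, and $\xi\in\Xi$ by \eqref{eqXi}.
\end{proof}

\subsection{Runge's method}
Let $m$ be $d$ times the number of prime divisors in $\bar B-B$. Each of our fields $K$ has at most $m$ bad places. Put $n=(\theta+1)^{m+1}$.

The $r\times r$ minors of the map $\tilde W\to T^\vee$, $s\mapsto\xi\circ s$, are forms of degree $r$ in $\xi$. They span a nonzero $G_K$-stable subspace of $\Sym^rE$. Let $I$ be its intersection with $\Sym^rE^\circ$. For $\xi\in\Omega$ put
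\[\mu(\xi)=\min_{Q\in I}\operatorname{ord}_lQ(\xi).\]
Thus $\mu(\xi)=\infty$ if and only if $\xi\in\Xi$.

\begin{lemma}\label{l6.4}
If $\Xi\cap\Omega\ne\emptyset$, then $\mu$ takes at least $m+1$ distinct values $<n$.
\end{lemma}

\begin{proof}
Let $\xi_0\in\Xi\cap\Omega$ and $j\ge1$. For $z\in(E^\circ)^\vee$, the form $\xi_0+l^jz$ lies in $\Omega$ and has $\mu\ge j$. Take $Q\in I$ not divisible by $l$. The polynomial $Q(\xi_0+z)$ in $z$ is not divisible by $l$ either. So the content of $Q(\xi_0+l^jz)$ has valuation $\le rj$. Since $l>r$, this valuation is attained at some $z$. Thus $\mu$ takes a value in $[j,\theta j]$. Now take $j=(\theta+1)^i$ for $0\le i\le m$.
\end{proof}

We now construct a cover which does not depend on $u$. Let $\sY\to\sU$ be the finite \'etale scheme of pairs $(r,I_n)$, where $1\le r\le\theta$ and $I_n$ is a submodule of $\Sym^r(E^\circ/l^n)$. Let $\bar\sY$ be the normalisation of $\P^1_B$ in $\sY$.

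At a point above the section $0$, the strict local ring of $\bar\sY$ has the form $R[t^{1/e}]$. After inverting $t$, both $\Delta$ and the tautological submodule $I_n$ are defined over this ring. Define the \emph{level} of the point to be the largest $j\le n$ such that $Q(\Delta)\equiv0\pmod{l^j}$ for all $Q\in I_n$. The level is locally constant. So the inverse image of the section $0$ is a disjoint union of closed subsets $\sD_0,\dots,\sD_n$, where $\sD_j$ has level $j$.

For each connected component $\bar\sY'$ of $\bar\sY$ and each $j$ such that $\sD_j$ meets $\bar\sY'$, fix a regular function $\phi_j$ on $\bar\sY'-\sD_j$ which is transcendental over $k$. To find one, apply Riemann--Roch on the generic fibre and clear denominators in $\mathcal O(B)$.

If $i\ne j$, then $\phi_i$ and $\phi_j$ have no common pole on the generic fibre. So $1/\phi_i$ and $1/\phi_j$ satisfy a polynomial equation over $k$ with nonzero constant term. Fix an absolute value on $k$ for each prime divisor in $\bar B-B$. It follows that there is a constant $c_0$ such that
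\begin{equation}\label{eqR}
\min(|\phi_i(y)|,|\phi_j(y)|)\le c_0\qquad(i\ne j)
\end{equation}
for every $\bar k$-point $y$ of $\bar\sY'$ above $U$ and every extension to $\bar k$ of one of these absolute values.

\begin{proof}[End of the proof of Theorem \ref{T1} (ii)]
Let $u$ be exceptional of degree $\le d$. By Proposition \ref{p6.1}, we may assume $\Xi\cap\Omega\neq\emptyset$. The pair $(r,I/l^n)$ defines a point $y\in\sY(K)$ above $u$. Let $\bar\sY'$ be the component containing it. Its geometric fibre contains the $\Pi$-orbit of $(r,I/l^n)$, and $\Pi$ is transitive on $\Omega$. By Lemma \ref{l6.4}, $\bar\sY'$ therefore meets $\sD_j$ for at least $m+1$ values $j<n$.

By \eqref{eqR}, each bad place has $|\phi_j(y)|>c_0$ for at most one $j$. So there is $j<n$ such that $|\phi_j(y)|\le c_0$ at every bad place.

Let $v$ be a good place. Then $y$ extends to an $\mathcal O_v$-point of $\bar\sY'$. If its reduction lies above the section $0$, it has level $\min(n,\mu(\Delta_v))$, which equals $n$ by Lemma \ref{l6.3}. So the reduction never lies in $\sD_j$, and $\phi_j(y)$ is $v$-integral.

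Thus the minimal polynomial of $\phi_j(y)$ over $k$ has degree $\le d$, and its coefficients have poles bounded by a fixed divisor on $\bar B$. There are finitely many such polynomials, since $\bar B$ is projective over a finite field. There are finitely many functions $\phi_j$, and each has finite fibres. So there are finitely many possibilities for $y$, and hence for $u$.
\end{proof}

\part{Proofs of Theorems \ref{T2}, \ref{T3} and \ref{T4}}

\section{Analytic equations for exceptional curves}\label{s7}

In this section the characteristic is $0$. We use de Rham cohomology, without Tate twists, and $F$ denotes the Hodge filtration. Let $U\subset P$ parametrise the smooth curves, and put $2g=\dim V$. Fix a nonzero $\omega\in H^0(K_S)=F^2T$.

\subsection{Functional transcendence}
We use the following consequence of the Ax--Schanuel theorem of \cite[Th. A]{BCFN}.
\begin{quote}
Let $G$ be a connected complex linear algebraic group with perfect Lie algebra. Let $\mathcal P\to U$ be a principal $G$-bundle with a flat algebraic connection whose Galois group is $G$. Let $A\subset\mathcal P$ be an algebraic subvariety with $\dim A\le\dim G$. Then an irreducible analytic germ of positive dimension, contained both in $A$ and in a horizontal leaf, projects into a proper algebraic subvariety of $U$.
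\end{quote}
The cited theorem requires $G$ to be \emph{sparse}, meaning that no proper Lie subalgebra is Zariski dense. This holds here, because a Lie subalgebra and its algebraic hull have the same derived algebra.

\begin{lemma}\label{l7.1}
Let the base field be $\C$. Let $\sigma$ be a germ of a horizontal section of $E$ on $U$ which lifts $\omega$. Then the analytic germ $\{\sigma\in F^1E\}$ lies in a proper algebraic subvariety of $U$.
\end{lemma}

\begin{proof}
We first note that $\dim P\le g$. Indeed, let $C=\{s=0\}$ be a general member of $|L|$. The map $s'\mapsto s'\omega/s$ embeds $H^0(L)/\C s$ in $H^0(K_S+C)/H^0(K_S)$. The latter space has dimension $g$, by Kodaira vanishing.

Let $G=\Sp(V)\ltimes\Hom(T,V)$. The monodromy of $E$ on $U$ lies in $G$. It is Zariski dense in $G$ by Proposition \ref{p3.1}, since $P$ contains a Lefschetz pencil. The Gauss--Manin connection is regular, so its Galois group is $G$.

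Let $u_0$ be the base point of the germ. Let $\mathcal P$ be the bundle of isomorphisms $\alpha:E_{u_0}\to E_u$ which are symplectic on $V$ and the identity on $T$. Define $A\subset\mathcal P$ by $\alpha(\sigma(u_0))\in F^1E_u$. The group $G$ is transitive on the lifts of $\omega$, and those in $F^1E_u$ form an affine subspace of codimension $g$. Hence
\[\dim A=\dim P+\dim G-g\le\dim G .\]
Parallel transport lifts our germ into the intersection of $A$ with a leaf. Apply the statement above to its irreducible components of positive dimension.
\end{proof}

\subsection{A $p$-adic functional}
Let $K$ be a finite extension of $\Q_p$, with uniformiser $\varpi$. Suppose that $S$, $L$, $P$ and $\omega$ are defined over $K$, and that $(S,L)$ extends to a smooth projective polarised scheme over $\mathcal O_K$, with special fibre $S_0$. Assume moreover:
\begin{equation}\label{eqlift}
\begin{minipage}{0.8\textwidth}
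every integral curve of degree $\le L^2$ on $S_0\otimes\bar\F_p$ is the reduction of a divisor on $S_{\bar K}$.
\end{minipage}
\end{equation}

We use Hyodo--Kato cohomology in the form of \cite[Th. 1.7 and Rem. 1.9]{BGV}. It is a monoidal functor from rigid analytic motives to complexes of $(\varphi,N)$-modules. It extends rigid cohomology, and it gives overconvergent de Rham cohomology after extension of scalars. Apply it over a large enough finite extension of $K$, and group the generalised eigenspaces of a linear power of $\varphi$ by weight. We obtain a grading and an operator $N$ of degree $-2$ on the de Rham cohomology of objects of $\DM(\bar K)$, and on the overconvergent de Rham cohomology of smooth affinoids. They have the following properties.
\begin{enumerate}
\item[(H1)] They are compatible with morphisms, tensor products and duals of motives, and with restriction from a smooth variety to an open affinoid.
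\item[(H2)] For the generic fibre of a smooth formal scheme, $N=0$ and the grading is the weight grading on the rigid cohomology of the special fibre.
\item[(H3)] On $H^1$ of a smooth projective curve the weights are $0,1,2$, and $N$ is an isomorphism from weight $2$ to weight $0$ \cite{Mo}.
\end{enumerate}

Let $s_0$ be an integral section of $L$ not divisible by $\varpi$. Let $C_0\subset S_0$ be its divisor, which may be singular or nonreduced, and put $X_0=S_0-C_0$. Consider the exact sequence
\[H^2_{C_0,\rig}(S_0)\to H^2_\rig(S_0)\to H^2_\rig(X_0)\to H^3_{C_0,\rig}(S_0).\]
The first term is spanned by the classes of the components of $C_0$. The last is dual to $H^1_\rig(C_0)(2)$, so it has weights $\ge3$. Hence the weight $2$ part of $H^2_\rig(X_0)$ is the quotient of $H^2_\rig(S_0)=H^2(S)$ by the classes of these components. By \eqref{eqlift}, those classes are orthogonal to $T$. Projecting to weight $2$, and then orthogonally to $T$, we obtain a map
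\[\kappa:H^2_\rig(X_0)\to T .\]
Put $\lambda=\langle\kappa(\,\cdot\,),\omega\rangle$.

Let $s\equiv s_0\pmod\varpi$ define a smooth curve $C$. The affinoid $\{|s_0|=1\}$ is contained in $S-C$, and its overconvergent cohomology is $H^2_\rig(X_0)$. So $\lambda$ induces a linear form on $H^2(S-C)$. By Poincar\'e duality, this is an element $\sigma_s\in H^2(S,C)$.

\begin{prop}\label{p7.1}
The element $\sigma_s$ lies in $E$ and lifts $\omega$. If $C$ is exceptional, then $\sigma_s\in F^1E$.
\end{prop}

\begin{proof}
The composite $H^2(S-C)\to H^2_\rig(X_0)\to T$ induces the orthogonal projection on $H^2(S)$. By (H1) and (H2), it is graded and commutes with $N$. Its transpose is therefore a graded, $N$-equivariant section of \eqref{eqE}, which sends $\omega$ to $\sigma_s$.

Consider an extension of $A''$ by $A'$ in the category of graded spaces with an operator $N$ of degree $-2$. Its graded sections form a torsor under $\Hom(A'',A')_0$. So it has exactly one graded $N$-equivariant splitting when
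\[N:\Hom(A'',A')_0\to\Hom(A'',A')_{-2}\]
is bijective. By (H2) and (H3), this applies both to \eqref{eqE} and to the extension $\tilde H$ of Proposition \ref{p2.1}.

Suppose $C$ exceptional, and let $\epsilon:\tilde H\to\un$ be the graded $N$-equivariant retraction. By (H1) and uniqueness, $(\epsilon\otimes1)\tilde\gamma:E\to V$ is the retraction attached to the section above. Let $\tilde\omega\in F^2E$ lift $\omega$. Then
\[\tilde\omega-\sigma_s=(\epsilon\otimes1)\tilde\gamma(\tilde\omega).\]
Now $\tilde\gamma$ respects the Hodge filtration, and $F^2(\tilde H\otimes V)=F^1\tilde H\otimes F^1V$. So the right hand side lies in $F^1V$.
\end{proof}

\begin{prop}\label{p7.2}
The exceptional curves in $U(K)$ are not Zariski dense in $P$.
\end{prop}

\begin{proof}
The set $P(K)$ is covered by finitely many closed polydiscs $\mathbf D$ of the form
\[s(y)=s_0+\varpi(y_1s_1+\dots+y_ns_n),\qquad|y_i|\le1,\]
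where $s_0,\dots,s_n$ is a basis of the lattice of integral sections defining $P$. It suffices to treat one of them.

The cohomology $H^2(S-C_y)$ is represented by the forms $\eta/s(y)^j$, with $\eta\in H^0(K_S+jL)$. Those with $j=1$ give $F^2$. The expansions of these forms in powers of $y$ converge, uniformly on $\mathbf D$, on the strict neighbourhood $\{|s_0|\ge|\varpi|^{1/2}\}$.

The form $\lambda$ is continuous on the Banach space of $2$-forms on this neighbourhood. Indeed, the kernel of the map from that space to $H^2_\rig(X_0)$ has finite codimension and is a countable increasing union of images of Banach spaces. So it is closed, by the open mapping theorem.

Hence $\lambda(\eta/s(y)^j)$ is analytic on all of $\mathbf D$, and $\lambda$ commutes with the $\partial/\partial y_i$. This says that $y\mapsto\sigma_{s(y)}$ is a horizontal analytic section of $E$ on $\mathbf D\cap U$. Put
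\[\mathbf Y=\{y\in\mathbf D\mid\lambda(\eta/s(y))=0\text{ for all }\eta\in H^0(K_S+L)\}.\]
The annihilator of $F^2H^2(S-C)$ is $F^1H^2(S,C)$. So $\mathbf Y\cap U$ is the locus where $\sigma_{s(y)}\in F^1E$. By Proposition \ref{p7.1}, it contains the exceptional curves of $\mathbf D(K)$.

The affinoid $\mathbf Y$ has finitely many geometric irreducible components. We show that none is Zariski dense in $P$. We need only consider a component which contains a point $y\in U(\bar K)$. The completed ideal of $\mathbf Y$ at $y$ expresses that the formal horizontal section through $\sigma_{s(y)}$ lies in $F^1E$. After embedding $\bar K$ in $\C$, it is therefore the completed ideal of a germ as in Lemma \ref{l7.1}. By that lemma and the analytic Nullstellensatz, it contains a nonzero complex polynomial.

Membership in this ideal is a system of $\bar K$-linear conditions on the coefficients of a polynomial. So the ideal contains a nonzero polynomial over $\bar K$. This polynomial vanishes on $\mathbf Y$ near $y$, and hence on our component.
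\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Spread $(S,L)$ out to a smooth projective polarised scheme over a finitely generated ring $R$ with fraction field $k$. The Hilbert scheme of geometrically integral curves of degree $\le L^2$ in its fibres is of finite type over $R$. After localising $R$, we may assume it flat.

By Cassels' embedding theorem \cite{Ca}, there is an injection $R\inj\Z_p$ for some prime $p$. Flatness then gives \eqref{eqlift}. The compositum $K$ of the extensions of $\Q_p$ of degree $\le d$ is finite over $\Q_p$, and it contains $k^{(d)}$. Apply Proposition \ref{p7.2}.
\end{proof}

\section{Reducible degenerations}\label{s8}

\begin{lemma}\label{l8.1}
Suppose $S$ defined over a field $k_0$. Let $R\supset k_0$ be a complete discrete valuation ring with algebraically closed residue field, and let $\sC\in|L|(R)$ have a smooth exceptional generic fibre. If a smooth ample curve $C_1$ is a component of the special fibre $\sC_0$, then $C_1$ is exceptional.
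\end{lemma}

\begin{proof}
After a finite extension, the cycle $\Gamma$ attached to the generic fibre is defined over the fraction field of $R$. Its specialisation $\Gamma_0$ still acts as the identity on $T$. Intersection with the Cartier divisor $\sC\times S$ commutes with specialisation \cite[\S 20.3]{Fu}. So the class
\[(\sC_0\times S)\cdot\Gamma_0\in CH_1(\sC_0\times S)\]
is the specialisation of an algebraically trivial class.

It is therefore algebraically trivial. To see this, extend the family of cycles giving the equivalence over a regular proper model of its parameter curve. Its refined fibres at the closed points of the special fibre of this model are algebraically equivalent, because that fibre is connected.

Let $C'\subset C_1$ be the complement of the other components of $\sC_0$. On $C'\times S$, our class is a positive multiple of the restriction of $\Gamma_0$. We conclude by Lemma \ref{l2.1} c).
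\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Since $k$ is uncountable, \S\ref{s4} provides a smooth curve $C_1\in|H|$ which is not exceptional. Let $k_0\subset k$ be a countable algebraically closed field over which $S$, $H$, $L$ and $C_1$ are defined.

Let $C\in|L|$ be exceptional, and let $Z$ be the smallest closed $k_0$-subvariety of $|L|$ containing it. The generic member of $Z$ is exceptional, by Lemma \ref{l2.1} b). Suppose that $Z$ has codimension $<h^0(L-H)$. Then it meets the linear subspace $C_1+|L-H|$ of $|L|$. Specialise the generic point of $Z$ to a point of this intersection along a discrete valuation ring. Lemma \ref{l8.1} shows that $C_1$ is exceptional, a contradiction.

So $Z$ has codimension $\ge h^0(L-H)$. There are only countably many $k_0$-subvarieties of $|L|$.
\end{proof}

\section{Examples}\label{s9}

We prove Theorem \ref{T4}.

\subsection{Fermat surfaces}
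Let $S$ be the surface $x_0^n+x_1^n+x_2^n+x_3^n=0$ over $\Q$. It has $p_g>0$ for $n\ge4$. We use its domination by a product of curves \cite{SK}. Let $D$ and $D'$ be the plane curves
\[y^n+x_2^n+x_3^n=0\qquad\text{and}\qquad c^n=a^n+b^n,\]
and let $D^0\subset D$ be the open subset $y\neq0$. The formula
\[\big((a:b:c),(y:x_2:x_3)\big)\mapsto(ay:by:cx_2:cx_3)\]
defines a morphism $D'\times D^0\to S$. For $c\ne0$, it extends to an isomorphism from $D$ onto the plane section $bx_0=ax_1$. For $c=0$, it is constant on $D^0$.

So the graph of each smooth member of the pencil $bx_0=ax_1$ is algebraically equivalent to the graph of a constant map, plus a cycle supported on $(D-D^0)\times S$. These two terms factor through $\un$ and through a sum of Lefschetz motives, respectively. They vanish in $\sM_\alg(h_1(D),t_2(S))$ by \cite[(2.1), (3.3)]{K}. Thus $\psi_\#=0$ for all smooth members, including the generic one. This proves (ii).

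The smooth section $x_0=0$ is a point of the dual projective space outside the dual surface of $S$. In characteristic $0$, a general line through such a point meets the dual surface transversally at smooth points. It is then a Lefschetz pencil. We can choose this line over $\Q$, which proves (i).

\subsection{Finite fields}
Let $S$ be the square of an ordinary elliptic curve over a finite field, so that $\rho=4<6=b^2$. By \cite[Th. 1 and Cor. 1]{K}, $\Griff(C\times S)\otimes\Q=0$ for every curve $C$ over a finite extension. So, for any Lefschetz pencil on $S$ defined over $\bar\F_p$, the condition $\Cnd(C_u)$ fails at every $u\in U(\bar\F_p)$. This proves (iii). By \S\ref{s4}, it holds at every other point of $U$, over any extension field.

\end{document}
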